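# When is hidden charm too heavy to bind?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact stability boundary of $Q\bar Qq\bar q$ in the color-additive quark model with quadratic confinement and full color mixing. Bound states are absent, however small their binding energy, if and only if $M/m\ge(23+8\sqrt7)/9\simeq4.907$. Hidden charm with up or down quarks lies on the unbound side, and stays there when sufficiently weak Coulomb and spin-spin forces are added.

---

The $X(3872)$ [1] was the first of many structures in the charmonium region that resist a $c\bar c$ assignment. Several of them sit very close to a two-meson threshold. It is therefore natural to ask whether the forces that bind ordinary mesons can also bind $c\bar cn\bar n$, with $n=u,d$, even by a tiny amount.

Valcarce, Vijande and Fernández-Caramés [2], building on Ref. [3], examined twelve $J^{PC}$ channels with a hyperspherical expansion and found no level below threshold. They pointed out that such an expansion can miss a shallow state, and concluded only that deep binding is absent. Other finite-basis calculations share this limitation, since they bound the energy from above. The Hall–Post inequalities with color mixing bound it from below [4], but their value lies under the threshold. They too exclude deep binding only.

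Here we close this gap for quadratic confinement. Particles $1,2,3,4$ are $Q,\bar Q,q,\bar q$, with masses $M,M,m,m$ and $M\ge m$. On overall color singlets, and without annihilation, we take

$$
H=\sum_i\frac{p_i^2}{2m_i}-T_{\rm cm}-\frac3{16}\sum_{i<j}\vec\lambda_i\cdot\vec\lambda_j\left(Kr_{ij}^2+\kappa\,w_{ij}\right),\qquad
w_{ij}=-\frac1{r_{ij}}+\frac{e^{-r_{ij}/r_0}}{m_im_jr_0^2\,r_{ij}}\,\vec\sigma_i\cdot\vec\sigma_j .\tag{1}
$$

Up to a constant, this is the Bhaduri–Cohler–Nogami (BCN) Hamiltonian [5] used in Ref. [2], with the linear term replaced by a quadratic one. The case $\kappa=0$ is the oscillator model of the early tetraquark studies [6]. With

$$
\nu_c=\frac{23+8\sqrt7}{9}=4.907\ldots,
$$

we prove the following.

**(A)** *Let $\kappa=0$. If $M/m\ge\nu_c$, the spectrum of $H$ starts exactly at the $(Q\bar Q)(q\bar q)$ threshold. If $M/m<\nu_c$, there are infinitely many bound states below that threshold.*

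**(B)** *Let $M/m>\nu_c$. There is a $\kappa_0>0$ such that, for $|\kappa|<\kappa_0$ and every $J^{PC}\ne0^{+-}$, the lowest energy equals that of the lightest $(Q\bar Q)(q\bar q)$ pair of $1S$ mesons that can carry those quantum numbers.*

The $0^{+-}$ channel is left out because two $1S$ mesons cannot reach it. Table 1 shows where the physical systems fall. The main content is the exclusion of binding. The second half of (A) shows that the constant $\nu_c$ cannot be lowered.

**Table 1.** Consequences of (A) for the BCN masses $m_n=337$, $m_s=600$, $m_c=1870$ and $m_b=5259$ MeV.

| System | $M/m$ | Bound states |
|---|---|---|
| $c\bar cs\bar s$ | 3.12 | infinitely many |
| $c\bar cn\bar n$ | 5.55 | none |
| $b\bar bs\bar s$ | 8.77 | none |
| $b\bar bn\bar n$ | 15.6 | none |

We begin with $\kappa=0$, in units where $K=1$ and $1/M+1/m=1$. Define

$$
a=M^{-1/2},\qquad b=m^{-1/2},\qquad \rho=ab,\qquad s=a+b=\sqrt{1+2\rho}.
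$$

The condition $M/m\ge\nu_c$ is equivalent to $\rho\le3/8$. It gives $s\le\sqrt7/2$ and $a/b<0.452$.

The coordinates are $\mathbf x=\mathbf r_1-\mathbf r_2$, $\mathbf y=\mathbf r_3-\mathbf r_4$ and $\mathbf R=(\mathbf r_1+\mathbf r_2-\mathbf r_3-\mathbf r_4)/2$. We also write $\mathbf u=\mathbf x+\mathbf y$. The kinetic energy is $t+z$, where

$$
t=a^2p_x^2+b^2p_y^2,\qquad z=p^2/4,
$$

and $\mathbf p$ is conjugate to $\mathbf R$. The threshold is $E_0=3s$. The open-flavor threshold, $3\sqrt2$, is never lower.

In the basis $|1_{12}1_{34}\rangle$, $|8_{12}8_{34}\rangle$, the color factors $-\frac3{16}\vec\lambda_i\cdot\vec\lambda_j$ of the pairings $(12)(34)$, $(14)(23)$ and $(13)(24)$ are

$$
g_1=\begin{pmatrix}1&0\\0&-\frac18\end{pmatrix},\qquad
g_2=\begin{pmatrix}0&\frac1{\sqrt8}\\\frac1{\sqrt8}&\frac78\end{pmatrix},\qquad
g_3=1-g_1-g_2 .
$$

The potential is $V=\sum_ig_iU_i$, with

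$$
U_1=x^2+y^2,\qquad U_2=2R^2+\tfrac12u^2,\qquad U_3=2R^2+\tfrac12(\mathbf x-\mathbf y)^2 .
$$

Write a state as $\psi\,|1_{12}1_{34}\rangle+\sqrt8\,\chi\,|8_{12}8_{34}\rangle$, and abbreviate $A[\psi]=\langle\psi|A|\psi\rangle$. The expectation value of $H-E_0$ is then

$$
\mathcal Q=(k+z)[\psi]+2\,{\rm Re}\langle\psi|\delta|\chi\rangle+\left(k+8z+18R^2+\mathcal B\right)[\chi],\tag{2}
$$

where

$$
k=t+U_1-E_0,\qquad \delta=2\,\mathbf x\cdot\mathbf y,\qquad \mathcal B=7t+\tfrac52u^2-7E_0 .
$$

The operator $k=k_x+k_y$ is the internal excitation energy of the two mesons, with $k_x=2an$, $k_y=2bj$ and $n,j=0,1,\ldots$ Its normalized ground state $\phi_0$ satisfies $\|\delta\phi_0\|^2=3\rho$. We denote by $\Pi$ the projector on $\delta\phi_0$ in the variables $\mathbf x,\mathbf y$.

All terms of Eq. (2) conserve $(-1)^{n+j}$, so we treat the even and odd sectors separately. The range of $\Pi$ is even.

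Assume now $\rho\le3/8$. The choice $\psi=\phi_0F(\mathbf R)$, $\chi=0$, with $F$ widely spread, gives energies that approach $E_0$. We must therefore show that $\mathcal Q\ge0$. This takes three steps.

First, we eliminate the singlet. Completing the square in $\psi$ gives

$$
\mathcal Q\ge\left(k+8z+18R^2+\mathcal B-\delta\,(k+z)^{-1}\delta\right)[\chi].\tag{3}
$$

Since $z$ commutes with $k$ and $\delta$, it can be treated as a positive number in the last term. We claim that

$$
\delta\,(k+z)^{-1}\delta\le k+z+e_\pm f(z)+3\rho\left(\frac1z-\frac1{c_*}\right)_+\Pi ,\qquad f(z)=\left(1-\frac z{c_*}\right)_+ .\tag{4}
$$

Here $(\cdot)_+$ is the positive part and $c_*=3(\sqrt7/2-1)=0.96863$. The constant is $e_+=3.28$ in the even sector and $e_-=5.47$ in the odd sector.

To prove this, note that $t+(\mathbf x\pm\mathbf y)^2\ge3$. Hence $\pm\delta\le k+c$, where $c=3(s-1)$ obeys $c\le c_*$ and $c\le3a$. For $z\ge c$ the operator $(k+z)^{-1/2}\delta(k+z)^{-1/2}$ has norm at most one. This gives $\delta(k+z)^{-1}\delta\le k+z$, and so Eq. (4).

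For $z<c$ we use

$$
\frac1{k+z}=\frac1{k+c}+\frac{c-z}{(k+z)(k+c)} .\tag{5}
$$

The first term contributes at most $k+c\le k+z+c_*f(z)$. The $k=0$ part of the second term contributes $3\rho\,(1/z-1/c)\,\Pi$.

For the excited levels we need a bound on $\delta^2$. If $\eta$ is any Cartesian component of $\mathbf y$, then

$$
\tfrac98k_y-\eta^2\ \ge\ \tfrac98b^2p_\eta^2+\tfrac18\eta^2-\tfrac98b\ \ge\ -\tfrac34b .
$$

Take $\eta$ along $\mathbf x$, and then use $x^2\le k_x+3a$. The result is

$$
\delta^2\le\tfrac92\,(k_x+3a)\left(k_y+\tfrac23b\right).\tag{6}
$$

The $k>0$ part of the second term of Eq. (5) therefore contributes at most $f(z)\sup\Lambda_{nj}$, where

$$
\Lambda_{nj}=\frac{9c\,(k_x+3a)(k_y+\frac23b)}{2k(k+c)}
$$

and the supremum runs over the excited levels of the sector.

For $j=0$, the inequality $c\le3a$ gives $\Lambda_{n0}\le9/(2n)$. This is at most $4.5$ for odd $n$ and $2.25$ for even $n$.

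For $j\ge1$, put $h=3a+\frac23b$. The arithmetic–geometric mean inequality gives

$$
\Lambda_{nj}\le\frac{9c\,(k+h)^2}{8k(k+c)},
$$

which decreases with $k$ because $h\ge c$. In the even sector $k\ge2s$ and $h\le1.4s$, so $\Lambda_{nj}\le6.51\,cs/(2s+c)<2.31$. In the odd sector $k\ge2b$ and $h\le2.1b$, so $\Lambda_{nj}\le9.46\,cb/(2b+c)<3.2$. Adding $c_*$ to the two suprema gives the constants $e_\pm$ and proves Eq. (4).

Inserting Eq. (4) in Eq. (3) and using $3\rho\le9/8$, we obtain

$$
\mathcal Q\ge(\mathcal A+\mathcal B)[\chi],\qquad
\mathcal A=7z+18R^2-e_\pm f(z)-\frac98\left(\frac1z-\frac1{c_*}\right)_+\Pi .\tag{7}
$$

Second, we bound $\mathcal A$. In momentum space $18R^2=-18\nabla_p^2$ acts as a kinetic energy, and the rest is a central potential. Centrifugal terms are positive, so it is enough to consider $S$ waves. Since $\Pi$ commutes with $\mathbf R$ and $\mathbf p$, there are three radial problems: the odd sector, the even sector with $\Pi=0$, and $\Pi=1$.

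We use an elementary bound of Temple type. Let a radial operator $h_0$ have lowest eigenvalue $\varepsilon$ and gap $\Delta>e$, and let $0\le f\le1$. Split a state into the ground state of $h_0$ and its complement. The resulting $2\times2$ quadratic form gives

$$
h_0-ef\ \ge\ \varepsilon-e\bar f-\frac{e^2\,{\rm Var}f}{\Delta-e},\tag{8}
$$

where the mean and variance are taken in that ground state.

For $\Pi=0$ we take $h_0=7z+18R^2$. Its $S$-wave levels are $\sqrt{31.5}\,(3+4l)$, with $l=0,1,\ldots$ In the ground state, $z$ has a density proportional to $z^{1/2}e^{-7z/\sqrt{31.5}}$. With $\zeta=7c_*/\sqrt{31.5}=1.2081$, the moments of $f$ are

$$
\overline{f^{\,r}}=\frac{2\,r!}{\sqrt\pi}\,\zeta^{3/2}\sum_{l\ge0}\frac{(-\zeta)^l}{l!\,\prod_{i=0}^r(l+i+\frac32)},\qquad r=1,2 .
$$

For $\Pi=1$ we use $(1/z-1/c_*)_+\le1/z-1/c_*+z/(4c_*^2)$. This gives $\mathcal A\ge h_0-e_+f$, with

$$
h_0=18\left(-\nabla_p^2-\frac1{4p^2}\right)+6.7\,z+1.161 .
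$$

The coefficient $1/4$ is the critical constant of Hardy's inequality, and this is where $\nu_c$ comes from. Factoring $p^{-1/2}$ out of the wave function turns $h_0$ into a two-dimensional radial oscillator, with levels $\sqrt{30.15}\,(2+4l)+1.161$. Now $z$ is exponentially distributed in the ground state. With $\zeta'=6.7c_*/\sqrt{30.15}=1.1819$, one has

$$
\bar f=1-\frac{1-e^{-\zeta'}}{\zeta'},\qquad \overline{f^2}=1-\frac{2\bar f}{\zeta'} .
$$

Table 2 collects the outcome.

**Table 2.** Lower bounds on $\mathcal A$ from Eq. (8). The entries are rounded in the safe direction and do not depend on $M/m$.

| Sector | $\varepsilon$ | $\Delta$ | $e$ | $\bar f$ | ${\rm Var}f$ | Bound |
|---|---|---|---|---|---|---|
| odd | 16.8374 | 22.449 | 5.47 | 0.2475 | 0.0958 | 15.31 |
| even, $\Pi=0$ | 16.8374 | 22.449 | 3.28 | 0.2475 | 0.0958 | 15.97 |
| even, $\Pi=1$ | 12.1428 | 21.963 | 3.28 | 0.4135 | 0.1296 | 10.71 |

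Third, we add $\mathcal B$. In the variables $\mathbf u$ and $\mathbf d=b^2\mathbf x-a^2\mathbf y$, which have unit Jacobian, $t=p_u^2+\rho^2p_d^2$. Therefore

$$
\mathcal B=\sqrt{17.5}\,(3+2N)+7\rho^2p_d^2-21s\ \ge\ 8.366\,N+7\rho^2p_d^2-15.231,\tag{9}
$$

where $N$ counts the quanta of the $\mathbf u$ oscillator. In the odd sector this already gives $\mathcal A+\mathcal B\ge0.07$. In the even sector,

$$
\mathcal A+\mathcal B\ge\mathcal L-5.26\,\Pi,\qquad \mathcal L=8.366\,N+7\rho^2p_d^2+0.739 .\tag{10}
$$

By the Cauchy–Schwarz inequality, $\Pi\le\langle\mathcal L^{-1}\rangle\,\mathcal L$, where the average is taken in the normalized state $\delta\phi_0/\sqrt{3\rho}$. It remains to estimate this average.

For $N\ge1$ we have $\mathcal L^{-1}<0.11$. For $N=0$ we use

$$
\frac1{v^2+0.739}\le0.11+\frac1{2v},\qquad v>0 .
$$

This holds because the cubic $(0.5+0.11v)(v^2+0.739)-v$ has its minimum on $v>0$ near $v=0.739$, where it exceeds $0.007$. If $P_0$ is the projector on $N=0$, then

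$$
\langle\mathcal L^{-1}\rangle\le0.11+\tfrac12I,\qquad I=\left\langle P_0\,(7\rho^2p_d^2)^{-1/2}\right\rangle .\tag{11}
$$

The quantity $I$ follows from a Gaussian integral. We have $\phi_0\propto e^{-x^2/2a-y^2/2b}$, and the $N=0$ states are proportional to $e^{-\beta u^2/2+i\mathbf p_d\cdot\mathbf d}$, with $\beta=\sqrt{5/14}$. Define

$$
\alpha_1=1+\beta s,\qquad \alpha_2=s(1-\rho)+\beta,\qquad \mu=\frac{\rho+\beta s+\beta^2}{\alpha_2},\qquad \xi=\frac{\rho\,\alpha_2}{\alpha_1}\,p_d^2 .
$$

In each Cartesian direction, the product of the two Gaussians has the covariance matrix

$$
\frac\rho{\alpha_1}\begin{pmatrix}1/b+\beta&-\beta\\-\beta&1/a+\beta\end{pmatrix}
$$

in $(x,y)$. The overlap with $\phi_0$ is thus proportional to $e^{-\xi/2}$, and inserting $\mathbf x\cdot\mathbf y$ multiplies it by $(\rho/\alpha_1)(\mu\xi-3\beta)$. Including the normalizations, the probability of finding $N=0$ and $\xi$ within $d\xi$ is

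$$
\frac{4\rho}{3\alpha_1^2}\left(\frac{4\beta}{\alpha_1\alpha_2}\right)^{3/2}(3\beta-\mu\xi)^2\,\frac2{\sqrt\pi}\,\xi^{1/2}e^{-\xi}\,d\xi .
$$

Integration gives

$$
I=\frac{8(4\beta)^{3/2}}{3\sqrt{7\pi}}\cdot\frac{\sqrt\rho}{\alpha_1^3}\cdot\frac1{\alpha_1\alpha_2}\cdot\left[5\beta^2+2(\mu-\beta)(\mu-2\beta)\right].\tag{12}
$$

The first factor is $2.1017$. The other three are bounded on $0<\rho\le3/8$ as follows.

- The logarithmic derivative of $\sqrt\rho/\alpha_1^3$ is $1/(2\rho)-3\beta/(s\alpha_1)$, which is positive. This factor is thus at most its value at $\rho=3/8$, namely $0.10667$.
- The product $\alpha_1\alpha_2=(1+\beta s)\left[(3s-s^3)/2+\beta\right]$ is concave in $s$ for $s\ge1$. Its endpoint values are $2.5524$ and $2.5505$, so it exceeds $2.55$.
- We have $(\mu-\beta)\alpha_2=\rho\alpha_1>0$ and $(2\beta-\mu)\alpha_2=\beta s(1-2\rho)+\beta^2-\rho>0$. The bracket is thus at most $5\beta^2=25/14$.

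Hence $I<0.1571$ and $\langle\mathcal L^{-1}\rangle<0.1886$. Since $5.26\times0.1886<0.9921$, Eq. (10) gives $\mathcal A+\mathcal B\ge0.0079\,\mathcal L$ in the even sector. In both sectors, therefore,

$$
\mathcal A+\mathcal B\ge0.005 .\tag{13}
$$

Together with Eq. (7), this proves the first half of (A).

For $\rho>3/8$, binding is produced by the color van der Waals force [7]. Take $F$ smooth and supported in a shell far from the origin, and set

$$
\psi=\phi_0F(\mathbf R),\qquad \chi=-\frac{\delta\,\phi_0F(\mathbf R)}{18R^2}.
$$

Equation (2) becomes

$$
\mathcal Q=\frac14\int\left(|\nabla F|^2-\frac{2\rho}{3R^2}|F|^2\right)d^3R+O\!\left(\int\frac{|F|^2+|\nabla F|^2}{R^4}\,d^3R\right).\tag{14}
$$

Since $2\rho/3>1/4$, the first integral is negative for some $F$ supported in a shell. This is the usual fall to the center [8]. Under $F(\mathbf R)\to F(\mathbf R/\ell)$, the first term grows as $\ell$ while the remainder is $O(1/\ell)$. Dilations with disjoint supports thus span an infinite-dimensional space on which $\mathcal Q<0$.

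To identify these as bound states, we check that the continuum does not start below $E_0$. Write

$$
V=\tfrac12u^2(1-g_3)+\tfrac12(\mathbf x-\mathbf y)^2(1-g_2)+2R^2(1-g_1).
$$

The matrices $1-g_1$ and $1-g_2$ are nonnegative, their sum is at least $3/4$, and $1-g_3\ge1/2$. Therefore $V\ge\frac12\min(U_1,U_2)$, and the potential is large outside the two tubes $U_1\le L$ and $U_2\le L$.

Far along the first tube, the octet entry of $V$ diverges while the off-diagonal entry stays bounded, so $V\ge U_1-o(1)$. Exchanging the antiquarks gives $V\ge U_2-o(1)$ far along the second. A partition of unity depending on $U_1/L$ and $U_2/L$ costs $O(1/L)$ in kinetic energy. Thus $H\ge E_0-o(1)$ on states supported outside large balls. By Persson's theorem [9], the limit of the lowest energy of such states is the bottom of the essential spectrum. The min–max principle now completes the proof of (A).

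We turn to (B), for which $\rho<3/8$. From here on, $C$ denotes constants that do not depend on the state, on $\kappa$, or on the small parameter $\epsilon$ used below. Put

$$
\mathcal H=7t+7z+18R^2+\tfrac52u^2,
$$

and decompose $\psi=\phi_0F+\psi'$, with $\psi'$ orthogonal to $\phi_0$ at each $\mathbf R$. We first strengthen $\mathcal Q\ge0$ to

$$
z[\psi]+(t+1)[\psi']+\mathcal H[\chi]\le C\,\mathcal Q .\tag{15}
$$

Write $\mathcal A+\mathcal B=\mathcal H-\mathcal V$, and take $\epsilon>0$ with $3\rho\le\frac98(1-\epsilon)^2$. Set aside $\epsilon z[\psi]$ in Eq. (2), and apply Eq. (4) with $(1-\epsilon)z$ in place of $z$. The resulting attraction is at most $(1-\epsilon)\mathcal V+C\epsilon$. Equation (13) then gives

$$
\mathcal Q\ge\epsilon z[\psi]+\epsilon\mathcal H[\chi]+\left[0.005(1-\epsilon)-C\epsilon\right]\|\chi\|^2 .
$$

Fixing a small $\epsilon$ controls the first and third terms of Eq. (15).

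For the second term, put $\psi_1=\psi'-\chi$. Equation (2) can be rewritten as

$$
\mathcal Q=z[\psi]+k[\psi_1]+2\,{\rm Re}\langle\phi_0F|\delta|\chi\rangle+2\,{\rm Re}\langle\psi_1|t+u^2-E_0|\chi\rangle+\left(8z+18R^2+9t+\tfrac92u^2-9E_0\right)[\chi].
$$

The third term is bounded in modulus by $C\|F/R\|\,\|R\chi\|$, and so by $C\mathcal Q$ through Hardy's inequality $\|F/R\|\le2\|\nabla F\|$. The last term is also bounded by $C\mathcal Q$. The fourth is bounded by $C\sqrt{(k+1)[\psi_1]\,\mathcal H[\chi]}$. Because $\psi'$ has no $\phi_0$ component, $\|\psi_1\|^2\le k[\psi_1]/2a+\|\chi\|^2$. Combining these estimates gives $(k+1)[\psi_1]\le C\mathcal Q$, and Eq. (15) follows.

Now switch on $\kappa$, and let $\tau$ label the spins of the pairs $(12)$ and $(34)$. The potentials $w_{12}$ and $w_{34}$ are bounded relative to $k$. Regular perturbation theory [10] then gives, for each $\tau$, a two-meson ground state $\phi_\tau$ with

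$$
E_\tau=E_0+O(\kappa),\qquad \|(k+1)(\phi_\tau-\phi_0)\|=O(\kappa).
$$

Fix $J^{PC}$, and let $E_{\rm th}$ be the smallest $E_\tau$ allowed in that channel. Decompose each spin component of $\psi$ as $\phi_\tau F_\tau+\psi'_\tau$, again with $\psi'_\tau$ orthogonal to $\phi_0$. The decomposition respects $J$, $P$ and $C$. Hence $F_\tau$ vanishes for forbidden pairs, while $E_\tau\ge E_{\rm th}$ for allowed ones.

Let $\tilde\psi$ be obtained from $\psi$ by replacing every $\phi_\tau$ with $\phi_0$. We compare $\langle H-E_{\rm th}\rangle$ with the unperturbed form $\mathcal Q$ evaluated on $(\tilde\psi,\chi)$.

- The internal singlet energy is at least $k[\psi']-C|\kappa|(t+1)[\psi']$, because the internal Hamiltonian minus $E_\tau$ annihilates $\phi_\tau$.
- The relative kinetic energy changes by at most $C|\kappa|\,z[\tilde\psi]$.
- The coupling through $\delta$ changes by at most $C|\kappa|\,\|F/R\|\,\|R\chi\|$, by Eq. (6).
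- The new singlet–octet terms are at most $C|\kappa|\,\|\nabla_R\psi\|\,\|\chi\|$. This is Hardy's inequality again, since each heavy–light separation is a translate of $\mathbf R$.
- The octet block changes by at most $C|\kappa|\,\mathcal H[\chi]$.

By Eq. (15), every correction is at most $C|\kappa|\mathcal Q$, with $C$ independent of $J^{PC}$. Thus $\langle H-E_{\rm th}\rangle\ge(1-C|\kappa|)\mathcal Q\ge0$ for small $|\kappa|$. Widely spread states $\phi_\tau F_\tau$ approach $E_{\rm th}$, which proves (B).

In summary, for quadratic confinement the absence of deep binding in $c\bar cn\bar n$ sharpens to the absence of any binding, and the range of masses for which this holds is known exactly. With weak one-gluon exchange, the statement holds in eleven of the twelve channels of Ref. [2], and for all higher $J$. In particular, no isoscalar $1^{++}$ level lies below $J/\psi\,\omega$. Raising the heavy mass destroys binding in this model, because the quarkonium shrinks and the van der Waals coefficient $2\rho/3$ decreases. The heavy-quark argument of Ref. [2] for stronger binding in the bottom sector therefore does not extend to states below the lowest threshold.

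These results fall short of the Hamiltonians of Ref. [2] in two respects: the confinement is not linear, and $\kappa_0$ has not been shown to reach a realistic coupling. They also leave open the existence of resonances near the open-charm thresholds, so they do not conflict with a molecular $X(3872)$. The states found for $M/m<\nu_c$ are generated by a long-range force that is a known defect of color-additive confinement [7]. They mark the boundary of the model and are not experimental predictions.

Related conclusions have been reached by other methods. Ref. [4] obtains lower bounds with color mixing for more general potentials, but these stop short of the threshold. The four-body studies reviewed in Ref. [11] report no binding at equal masses; by Eq. (14), the quadratic potential is an exception. For the Coulomb molecule $M^+M^-m^+m^-$, binding is lost near $M/m\simeq2.2$, a value obtained numerically [12]. Ref. [13] proves instability for strongly unequal masses by projecting on the tightly bound pair, an idea that we have borrowed in separating the $k=0$ level. The Coulomb proof does not reach the critical ratio, whereas here the lower bound and the trial states meet at $\nu_c$.
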